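\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Integrable reduced Maxwell--Bloch equations for an anisotropic
two-level medium coupled nonlinearly to the field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ustinov [arXiv:0808.3963] gave a Lax pair for the reduced Maxwell--Bloch
equations of a two-component pulse in a two-level medium with arbitrary dipole
moments. His Hamiltonian is linear in the electric field. We construct a Lax
pair for the case where it also contains an arbitrary Hermitian matrix
multiplied by the squared field. We prove as well that no further polynomial
extension is possible: under a nondegeneracy condition that generalizes the
one used in that work, a single nontrivial conserved density of the field
forces a Hamiltonian of any degree to have this form.
\end{abstract}
\maketitle

The two-component reduced Maxwell--Bloch (RMB) equations were studied in
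Refs.~\cite{U1,U2} for the Hamiltonian
\begin{equation}
\hat H=\hat H_0-\hat d_xE_x'-\hat d_yE_y',
\label{Hlin}
\end{equation}
where $E'=(E_x',E_y')$ is the transverse electric field,
$\hat H_0=\hbar\omega_0\hat\sigma_3/2$, and $\hat d_x$, $\hat d_y$ are
Hermitian $2\times2$ matrices. A Lax pair was found there for general
$\hat d_x$ and $\hat d_y$. These equations correct the version proposed in
Ref.~\cite{Z} and contain the integrable models of
Refs.~\cite{EGCB,AEGM,SZM} as particular cases.

Levels lying far from the transition add terms of higher degree in $E'$ to the
effective Hamiltonian. They describe Stark shifts, Raman transitions and
multiphoton transitions. Sazonov and Ustinov \cite{SU} showed that a quadratic
Stark shift can be included in the scalar RMB equations without loss of
integrability. Here we determine all polynomial terms that can be included in
the anisotropic two-component case.

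Let $E=(E_x,E_y)=E'/E_*$, where $E_*$ is a unit of the field, and let
\begin{equation}
\hat H=\frac{\hbar\omega_0}{2}
\left[h(E)+\bm\Omega(E)\cdot\hat{\bm\sigma}\right].
\label{H}
\end{equation}
Here $\hat{\bm\sigma}$ is the vector of the Pauli matrices, while $h$ and the
components of $\bm\Omega=(\Omega^1,\Omega^2,\Omega^3)$ are real polynomials of
any degree. As in Ref.~\cite{U2}, the polarization is defined with respect to
the physical field,
$P'=-N\,\mbox{Tr}\,(\hat\rho\,\partial\hat H/\partial E')$, where $\hat\rho$
is the density matrix and $N$ is the density of the particles. For
unidirectional propagation in a host with refractive index $n$, one has
\[
\frac{\partial E'}{\partial z}+\frac nc\frac{\partial E'}{\partial t}
=-\frac{2\pi}{nc}\frac{\partial P'}{\partial t}.
\]
In the variables $\bm S=\mbox{Tr}\,(\hat\rho\hat{\bm\sigma})$ and
\[
\tau=\omega_0\left(t-\frac{nz}{c}\right),\quad
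\chi=\frac{\pi N\hbar\omega_0^2}{ncE_*^2}\,z,
\]
the von~Neumann equation and the field equation become
\begin{eqnarray}
&\bm S_\tau=\bm\Omega\times\bm S,&
\label{St}\\
&E_\chi=\Pi_\tau,\quad\Pi=\nabla_E(h+\bm\Omega\cdot\bm S).&
\label{Ez}
\end{eqnarray}
The subscripts $\tau$ and $\chi$ denote derivatives. Derivatives of a function
of $E$ with respect to $E_x$ and $E_y$ will carry the subscripts $x$ and $y$.
Dot products are bilinear, also for complex vectors.

We call the Hamiltonian nondegenerate if
\begin{equation}
B(E)=\bm\Omega\cdot(\bm\Omega_x\times\bm\Omega_y)\not\equiv0.
\label{B}
\end{equation}
For (\ref{Hlin}), $B$ is a nonzero multiple of the quantity
$P_0=d_{xx}d_{yy}-d_{xy}d_{yx}$ of Ref.~\cite{U2}, whose formulas also require
$P_0\ne0$. If $P_0\ne0$, then (\ref{B}) holds whatever nonlinear terms are
added.

By a conserved density we mean a function $F$ of $E$ and finitely many of its
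$\tau$-derivatives such that $F_\chi=\Phi_\tau$ by virtue of
Eqs.~(\ref{St}), (\ref{Ez}). The flux $\Phi$ is a function of the same kind
that may also depend on $\bm S$. Both are assumed analytic near some constant
field, and $\Phi$ is assumed analytic for all states $\bm S$. Thus the
integral of $F$ over the pulse is preserved however the medium is prepared.
Total $\tau$-derivatives and the functions $1$, $E_x$, $E_y$, $|E|^2$ are
conserved for every Hamiltonian. For the last one this follows from
\[
\tfrac12(|E|^2)_\chi=(E\cdot\Pi-h-\bm\Omega\cdot\bm S)_\tau.
\]
Linear combinations of these densities are called trivial.

Our result is the following.
{\it For a nondegenerate polynomial Hamiltonian, Eqs.~(\ref{St}), (\ref{Ez})
have a nontrivial conserved density if and only if
\begin{equation}
\hat H=\hat H_0-\hat d_xE_x'-\hat d_yE_y'
-\frac{\hat\alpha}{2}\left(E_x'^{\,2}+E_y'^{\,2}\right)
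\label{Hint}
\end{equation}
with arbitrary constant Hermitian matrices $\hat H_0$, $\hat d_x$, $\hat d_y$
and $\hat\alpha$. In this case they possess the Lax pair
(\ref{Lax})--(\ref{A}) and infinitely many conserved densities, linearly
independent modulo the trivial ones.}

To show that (\ref{Hint}) is necessary, we use the idea of Zakharov and
Schulman \cite{ZS} that an additional integral forces resonant interactions of
small waves to vanish. We first derive the identities satisfied by a conserved
density, then apply them to one family of three-wave resonances, and finally
solve the resulting conditions on $\bm\Omega$ and $h$.

Fix a constant field $E^0$ with $B(E^0)\ne0$, and put
$\omega=|\bm\Omega(E^0)|$. Rotate the Bloch space so that its third axis
points along $\bm\Omega(E^0)$. Write $\bm\Omega=(u,w)$ and
$\bm S=(\xi,\sqrt{1-\xi\cdot\xi})$, where $u$ and $\xi$ have two components.
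Then Eq.~(\ref{St}) is equivalent to
\begin{equation}
w\xi+J\xi_\tau=u\sqrt{1-\xi\cdot\xi},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\label{xi}
\end{equation}
Consider the formal superposition
\begin{equation}
E=E^0+\sum_j\varepsilon_je_j\exp(ik_j\tau),\quad\varepsilon_j^2=0,
\label{waves}
\end{equation}
with $e_j\in\mathbb C^2$ and real $k_j$. If no partial sum of the $k_j$ equals
$\pm\omega$, Eq.~(\ref{xi}) is solved recursively in the parameters
$\varepsilon_j$. The amplitudes at $\varepsilon_j$ and
$\varepsilon_1\varepsilon_2$ are determined by
\begin{eqnarray}
(\omega+ik_jJ)\xi_j&=&Ue_j,
\label{xij}\\
{}[\omega+i(k_1+k_2)J]\xi_{12}&=&u''(e_1,e_2)-w'(e_1)\xi_2
\nonumber\\&&{}-w'(e_2)\xi_1.
\nonumber
\end{eqnarray}
From here on, primes on functions of $E$ denote differentials at $E^0$. The
matrix $U=u'$ has the columns $u_x$, $u_y$ and the determinant
$b=B/\omega\ne0$.

The amplitude of $\Pi$ at $\varepsilon_j$ is $X(k_j)e_j$, where
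\begin{eqnarray}
X(k)&=&Q+U^T(\omega+ikJ)^{-1}U
\nonumber\\
&=&Q+\frac{\omega U^TU-ikbJ}{\omega^2-k^2},\quad Q=(h+w)''.
\label{X}
\end{eqnarray}
Note that $X(-k)=X(k)^T$. For real $k\ne0,\pm\omega$ this matrix is Hermitian
and not scalar, so its eigenvalues are simple. Let $\Pi_{ij}$ be the amplitude
of $\Pi$ at $\varepsilon_i\varepsilon_j$. Put $k_3=-k_1-k_2$, take any $e_3$,
and define $\xi_3$ by (\ref{xij}). Since
$Ue_3\cdot\xi_{12}=\xi_3\cdot(\omega-ik_3J)\xi_{12}$, we obtain
$e_3\cdot\Pi_{12}=V$, where
\begin{eqnarray}
V&=&(h+w)'''(e_1,e_2,e_3)
\nonumber\\&&
{}+\sum_{\rm cyc}\left[u''(e_1,e_2)\cdot\xi_3-w'(e_3)\,\xi_1\cdot\xi_2\right].
\label{V}
\end{eqnarray}
The sum runs over the cyclic permutations, so $V$ is symmetric in the three
waves.

Let $F$ be a nontrivial conserved density whose domain contains $E^0$.
Substitute into $F$ the field (\ref{waves}) with $m$ waves and $\sum k_j=0$.
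The coefficient of $\varepsilon_1\cdots\varepsilon_m$ is denoted by
$F_m(k_1,e_1;\dots;k_m,e_m)$. It is symmetric in the waves, polynomial in the
$k_j$ and linear in each $e_j$, and it vanishes for a total derivative. It
equals the product of $e_m$ with the amplitude of the variational derivative
$\delta F/\delta E$ at $\varepsilon_1\cdots\varepsilon_{m-1}$.

If $F_2$ is a constant multiple of $e_1\cdot e_2$, we remove it by subtracting
a multiple of $|E|^2$ from $F$. After this, not all $F_m$ with $m\ge2$ vanish,
for otherwise $\delta F/\delta E$ would be constant and $F$ would be trivial.
Let $m\ge2$ be the least index with $F_m\not\equiv0$.

The conservation law means that $(\delta F/\delta E)\cdot\Pi_\tau$ is a total
$\tau$-derivative. Taking $m$ waves with zero total frequency, we find
\begin{equation}
\sum_jk_jF_m(\dots;k_j,X(k_j)e_j;\dots)=0.
\label{I}
\end{equation}
With $m+1$ waves we find
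\begin{eqnarray}
&\displaystyle\sum_jk_jF_{m+1}(\dots;k_j,X(k_j)e_j;\dots)&
\nonumber\\
&\displaystyle{}+\sum_{i<j}(k_i+k_j)F_m(k_i+k_j,\Pi_{ij};\dots)=0.&
\label{II}
\end{eqnarray}
The dots stand for the remaining waves. Both identities are rational in the
frequencies, so they hold wherever their terms are finite. Suppose that
$X(k_j)e_j=\eta_je_j$ and that the waves are resonant:
\begin{equation}
\sum_jk_j=0,\quad\sum_jk_j\eta_j=0.
\label{res}
\end{equation}
Then the first sum in (\ref{II}) drops out.

Assume now that $Q$ has distinct eigenvalues. Rotate the axes of the field so
that $Q=\mbox{diag}(q_1,q_2)$, and put $\delta=q_1-q_2\ne0$. We construct a
resonant triple with $k_1=k\to\infty$, $k_2=-k-k_3$ and $k_3\to\omega$. Since
$X(k)=Q+ibJ/k+O(k^{-2})$, the first two waves can be chosen so that, up to
terms $O(k^{-2})$,
\begin{equation}
\begin{array}{lll}
\eta_1=q_1,&\displaystyle e_1=\Bigl(1,\frac{ib}{k\delta}\Bigr),&
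\displaystyle\xi_1=\frac ikJu_x,\\[3mm]
\eta_2=q_2,&\displaystyle e_2=\Bigl(-\frac{ib}{k\delta},1\Bigr),&
\displaystyle\xi_2=-\frac ikJu_y.
\end{array}
\label{w12}
\end{equation}

The residue of $X$ at $\omega$ has rank one and nonzero trace. Hence one
eigenvalue $\eta_3(k_3)$ has a simple pole there. The second condition in
(\ref{res}) takes the form $1/\eta_3(k_3)=-k_3/[k\delta+O(1)]$, with the right
hand side analytic in $1/k$ and $k_3$. By the implicit function theorem it has
a solution $k_3=\omega+O(1/k)$ analytic in $1/k$, and
$\eta_3=-k\delta/\omega+O(1)$.

Normalize $e_3$ to have a simple zero at $1/k=0$. The relation
$U^T\xi_3=(\eta_3-Q)e_3$ shows that $\xi_3$ has a finite nonzero limit
$\xi_*$. By (\ref{xij}), $(1+iJ)\xi_*=0$. We may therefore take
\begin{equation}
\xi_*=(1,-i),\quad
e_3=-\frac{\omega}{k\delta}\,U^T\xi_*+O(k^{-2}).
\label{w3}
\end{equation}
We claim that $V=0$ on this family of triples.

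Let $m=2$ and write $F_2(k,e;-k,\tilde e)=\tilde e\cdot f(k)e$. The matrix $f$
is polynomial, $f(-k)=f(k)^T$, and (\ref{I}) gives $[f,X]=0$. Hence
\[
f(k)=p_0(k)I+p_1(k)W(k),
\]
where $W$ is the traceless part of $(\omega^2-k^2)X$. Here $p_0$ is an even
polynomial and $p_1$ is an even rational function. The antisymmetric part of
$f$ is $-ikbp_1J$, so $p_1$ is a polynomial too.

Denote by $\zeta_j$ the eigenvalue of $f(k_j)$ on $e_j$. Then (\ref{II})
reduces to
\[
(k_1\zeta_1+k_2\zeta_2+k_3\zeta_3)V=0.
\]
The term $k_3\zeta_3$ is bounded. The contribution of $p_0$ to the first two
terms is $kp_0(k)-(k+k_3)p_0(k+k_3)$. If $p_0\not\equiv0$, it has the exact
order $k^{\deg p_0}$, an even power. The eigenvalues of $W$ on $e_1$ and $e_2$
are asymptotic to $-\delta k^2/2$ and $\delta k^2/2$. So, if
$p_1\not\equiv0$, its contribution is asymptotic to $-\delta k^3p_1(k)$ and
grows as an odd power. These contributions cannot cancel. The factor at $V$
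thus tends to infinity unless $p_1\equiv0$ and $p_0$ is constant, which has
been excluded. Consequently $V=0$.

Let $m\ge3$. Suppose that $F_m$ is nonzero on some eigenvectors $e_j$. By
(\ref{I}), $\sum k_j\eta_j(k_j)=0$ on an open part of the hyperplane
$\sum k_j=0$. Applying
$(\partial_{k_1}-\partial_{k_2})(\partial_{k_1}-\partial_{k_3})$, we see that
$k\eta_1(k)$ is linear in $k$, and similarly for the other waves. The rational
function $\eta_j$ satisfies the characteristic equation of $X$ identically.
Since $X$ is regular at $k=0$, $\eta_j$ is constant.

The trace of $X$ is not constant, so exactly one of its eigenvalues is
constant. Letting $k\to\infty$ and choosing the axes suitably, we may assume
that this eigenvalue is $q_1$. It follows that $F_m$ vanishes whenever one of
its arguments is an eigenvector for the other eigenvalue. The eigenvector for
$q_1$ can be taken rational in $k$, and $F_m$ is nonzero on such vectors for
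generic frequencies.

Apply (\ref{II}) to waves 2 and 3 of our triple together with $m-1$ waves that
have the eigenvalue $q_1$ and generic frequencies with the sum $k$. This set
is resonant. Only the term with $\Pi_{23}$ survives, since every other term
contains wave 2 or wave 3 as an argument of $F_m$. Therefore, for generic $k$,
$\Pi_{23}$ has no component along the eigenvector of $X(-k)$ for $q_1$.
Because $X(-k)=X(k)^T$, this means that $V=e_1\cdot\Pi_{23}=0$. The claim is
proved.

We now insert (\ref{w12}) and (\ref{w3}) into (\ref{V}). The limit
$k\to\infty$ gives $u_{xy}\cdot\xi_*=0$. A real vector whose product with
$\xi_*$ vanishes is zero, whence
\begin{equation}
u_{xy}=0.
\label{C0}
\end{equation}
As a function of the background field, $Q$ equals $h''+\bm s\cdot\bm\Omega''$
with $\bm s=\bm\Omega/|\bm\Omega|$. Let $\theta(E)$ be the angle of its
principal axes. The derivatives of $\bm s$ are orthogonal to $\bm\Omega$.
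Differentiating the off-diagonal element of $Q$ and using (\ref{C0}), we thus
get at $E^0$
\[
(h+w)_{xyx}=\theta_x\delta,\quad(h+w)_{xyy}=\theta_y\delta.
\]
Since $Jy\cdot\xi_*=-iy\cdot\xi_*$ for every vector $y$, the coefficient of
$1/k$ in $V$ is the product of $\xi_*$ with the real vector
\[
(w_x-\omega\theta_y)u_y-(w_y+\omega\theta_x)u_x
+\frac b\delta J(u_{xx}-u_{yy}).
\]
This vector must vanish. Its products with $Ju_x$ and $Ju_y$ yield
\begin{equation}
\begin{array}{l}
(w_x-\omega\theta_y)\delta+u_x\cdot(u_{xx}-u_{yy})=0,\\[1mm]
(w_y+\omega\theta_x)\delta+u_y\cdot(u_{xx}-u_{yy})=0.
\end{array}
\label{C1}
\end{equation}
Conditions (\ref{C0}) and (\ref{C1}) hold, in the principal axes of $Q$, at
every constant field in the domain of $F$ where $B\ne0$ and $Q$ is not scalar.

Let us solve these conditions, beginning with $\bm\Omega$. The expression for
$F_\chi$ is the sum of a term generated by $h$, which does not contain
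$\bm S$, and a term linear in $\bm S$. Equation (\ref{St}) is invariant under
$\bm S\to-\bm S$. Taking the part of $\Phi$ odd in $\bm S$, we see that $F$ is
conserved also for the system with $h=0$.

For that system $w_{xy}=0$ and $\delta=w_{xx}-w_{yy}$ in the principal axes.
With $\bm\Delta=\bm\Omega_{xx}-\bm\Omega_{yy}$, Eqs.~(\ref{C0}) and (\ref{C1})
give $\bm\Omega_{xy}=0$ and
\begin{equation}
\bm\Delta\cdot\bm\Omega_x=\theta_y\,\bm\Delta\cdot\bm\Omega,\quad
\bm\Delta\cdot\bm\Omega_y=-\theta_x\,\bm\Delta\cdot\bm\Omega.
\label{C2}
\end{equation}
Return to fixed axes with polar coordinates $E_x+iE_y=re^{i\varphi}$, and
define the polynomials
\[
\bm Z=\bm\Omega_{xx}-\bm\Omega_{yy}-2i\bm\Omega_{xy},\quad
a=\bm\Omega\cdot\bm Z.
\]
The matrix $Q$ is not scalar exactly where $a\ne0$. There
$\bm Z=e^{-2i\theta}\bm\Delta$, and so
$\mbox{Im}\,(a^*a_\varphi)=-2\theta_\varphi|a|^2$. Equations (\ref{C2}) imply
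$\bm Z\cdot r\bm\Omega_r=\theta_\varphi a$. Hence
\begin{equation}
2a^*\,\bm Z\cdot r\bm\Omega_r+\mbox{Im}\,(a^*a_\varphi)=0.
\label{pol}
\end{equation}
The left hand side is a polynomial in $E_x$ and $E_y$. It vanishes on an open
set if $a\not\equiv0$, and it is obviously zero if $a\equiv0$. Thus
(\ref{pol}) is an identity.

Suppose that $\bm\Omega$ has degree $d\ge2$, and let $r^d\bm Y(\varphi)$ be
its leading homogeneous part. The part of $a$ of degree $2d-2$ is
$r^{2d-2}\tilde a(\varphi)$, where
\begin{equation}
\tilde a=e^{-2i\varphi}\bm Y\cdot
\left[d(d-2)\bm Y-\bm Y_{\varphi\varphi}-2i(d-1)\bm Y_\varphi\right].
\label{top}
\end{equation}
As the restriction of a polynomial of degree at most $2d-2$ to the unit
circle, $\tilde a=\sum a_le^{il\varphi}$ with $|l|\le2d-2$. The terms of
degree $4d-4$ in (\ref{pol}) give
$2d|\tilde a|^2+\mbox{Im}\,(\tilde a^*\tilde a_\varphi)=0$. Averaging over
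$\varphi$, we obtain
\[
\sum_l(2d+l)|a_l|^2=0.
\]
All the weights are positive, so $\tilde a=0$. Now (\ref{top}), multiplied by
$e^{2i\varphi}$ and integrated by parts, leads to
\[
\int_0^{2\pi}\left[d(d-2)|\bm Y|^2+|\bm Y_\varphi|^2\right]d\varphi=0.
\]
Therefore $d=2$ and $\bm Y$ is constant. In all cases,
\begin{equation}
\bm\Omega=\bm\nu+\bm\mu_1E_x+\bm\mu_2E_y+\tfrac12\bm\beta|E|^2
\label{Om}
\end{equation}
with constant vectors $\bm\nu$, $\bm\mu_1$, $\bm\mu_2$ and $\bm\beta$.

Define the constant symmetric $3\times3$ matrix
\begin{equation}
G=\bm\mu_1\bm\mu_1^T+\bm\mu_2\bm\mu_2^T-\bm\nu\bm\beta^T-\bm\beta\bm\nu^T.
\label{G}
\end{equation}
Substituting $\bm\Omega_x=\bm\mu_1+\bm\beta E_x$ and
$\bm\Omega_y=\bm\mu_2+\bm\beta E_y$, one verifies the identity
\begin{equation}
\bm\Omega_x\bm\Omega_x^T+\bm\Omega_y\bm\Omega_y^T
=G+\bm\beta\bm\Omega^T+\bm\Omega\bm\beta^T.
\label{key}
\end{equation}
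If the third axis points along $\bm\Omega$, it shows that the upper left
$2\times2$ block of $G$ is $UU^T$, with determinant $b^2$. Consequently,
\begin{equation}
B^2=\bm\Omega\cdot(\mbox{adj}\,G)\bm\Omega,
\label{B2}
\end{equation}
where $\mbox{adj}\,G$ is the matrix of cofactors.

It remains to find $h$. Suppose that $h''$ is not everywhere scalar. By
(\ref{Om}), the matrix $Q$ of the full system is then not scalar on a dense
open set. Since $u_{xx}=u_{yy}$, conditions (\ref{C1}) turn into the
Cauchy--Riemann equations for $\ln|\bm\Omega|$ and $\theta$. So
$\ln|\bm\Omega|$ is harmonic on an open set where $B\ne0$. On the other hand,
(\ref{Om}) and (\ref{key}) give
\begin{eqnarray*}
|\bm\Omega|^2\nabla_E^2\ln|\bm\Omega|&=&
|\bm\Omega_x|^2+|\bm\Omega_y|^2+2\bm\beta\cdot\bm\Omega\\
&&{}-2(\bm s\cdot\bm\Omega_x)^2-2(\bm s\cdot\bm\Omega_y)^2\\
&=&\mbox{Tr}\,G-2\bm s\cdot G\bm s.
\end{eqnarray*}
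As $B\ne0$, the vector $\bm s$ fills an open part of the unit sphere. Hence
$2G=(\mbox{Tr}\,G)I$, which in three dimensions implies $G=0$. This
contradicts (\ref{B2}). We conclude that $h_{xy}=0$ and $h_{xx}=h_{yy}$
everywhere, i.e. $h=\gamma|E|^2/2$ up to linear and constant terms. Together
with (\ref{Om}), this is the Hamiltonian (\ref{Hint}).

We turn to the converse statement. For the Hamiltonian (\ref{Hint}), the field
equations (\ref{Ez}) are
\begin{equation}
\begin{array}{l}
\partial_\chi E_x=\partial_\tau(\bm\mu_1\cdot\bm S+vE_x),\\[1mm]
\partial_\chi E_y=\partial_\tau(\bm\mu_2\cdot\bm S+vE_y),
\end{array}
\quad v=\gamma+\bm\beta\cdot\bm S.
\label{field}
\end{equation}
Rotate the Bloch space so that $G=\mbox{diag}(g_1,g_2,g_3)$. The Lax pair of
Eqs.~(\ref{St}), (\ref{field}) is
\begin{equation}
\psi_\tau=L(\lambda)\psi,\quad\psi_\chi=A(\lambda)\psi,
\label{Lax}
\end{equation}
where $\lambda$ is the spectral parameter and
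\begin{eqnarray}
&\displaystyle L(\lambda)=-\frac i2(R\bm\Omega)\cdot\hat{\bm\sigma},&
\label{L}\\
&\displaystyle A(\lambda)=vL(\lambda)
-\frac{i}{2\lambda}(R\bm S)\cdot\hat{\bm\sigma},&
\label{A}\\
&R=\mbox{diag}(\kappa_2\kappa_3,\kappa_3\kappa_1,\kappa_1\kappa_2),\quad
\kappa_j=\sqrt{1-\lambda g_j}.&
\nonumber
\end{eqnarray}

To check this, note that the map
$\bm y\mapsto-\frac i2\bm y\cdot\hat{\bm\sigma}$ takes vector products to
commutators, and that
\[
R\bm\Omega\times R\bm S=R(I-\lambda G)(\bm\Omega\times\bm S).
\]
The compatibility condition $L_\chi-A_\tau+[L,A]=0$ therefore reads
\[
\bm\Omega_\chi-(v\bm\Omega)_\tau-G(\bm\Omega\times\bm S)
=\frac1\lambda(\bm S_\tau-\bm\Omega\times\bm S).
\]
It holds for all $\lambda$ if and only if (\ref{St}) is satisfied and
\begin{equation}
\bm\Omega_\chi=(v\bm\Omega)_\tau+G\bm S_\tau.
\label{Omz}
\end{equation}

Equations (\ref{field}) can be written as $\mathcal R_1=\mathcal R_2=0$, where
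\begin{eqnarray*}
\mathcal R_1&=&(\partial_\chi-v\partial_\tau)E_x-\bm\Omega_x\cdot\bm S_\tau,\\
\mathcal R_2&=&(\partial_\chi-v\partial_\tau)E_y-\bm\Omega_y\cdot\bm S_\tau.
\end{eqnarray*}
We have $\bm\beta\cdot\bm S_\tau=v_\tau$, and
$\bm\Omega\cdot\bm S_\tau=0$ by (\ref{St}). Identity (\ref{key}) then gives
\[
\mathcal R_1\bm\Omega_x+\mathcal R_2\bm\Omega_y
=\bm\Omega_\chi-(v\bm\Omega)_\tau-G\bm S_\tau.
\]
Thus the RMB equations always imply the compatibility of (\ref{Lax}). They are
equivalent to it wherever $\bm\Omega_x\times\bm\Omega_y\ne0$, in particular
wherever $B\ne0$.

The conserved densities are obtained by the Riccati expansion \cite{WSK}. The
matrix $R/\lambda$ is a power series in $\lambda^{-1/2}$, and
$R^2=\mbox{adj}\,(I-\lambda G)$. By (\ref{B2}),
\[
\omega_\lambda^2\equiv R\bm\Omega\cdot R\bm\Omega=\lambda^2B^2+O(\lambda).
\]
So the leading term of $L$ has distinct eigenvalues near any $E^0$ with
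$B(E^0)\ne0$. Conjugate the pair by a constant matrix, a power series in
$\lambda^{-1/2}$, that brings $L$ at $E^0$ to the form
$-i\omega_\lambda\hat\sigma_3/2$. The equation
\[
\Gamma_\tau=L_{21}-2L_{11}\Gamma-L_{12}\Gamma^2
\]
has a unique formal solution $\Gamma=\sum_{l\ge0}\Gamma_l\lambda^{-l/2}$ with
$\Gamma_0(E^0)=0$. Indeed, $\Gamma_0(E)$ is a simple root of the leading part
of the right hand side. Each subsequent $\Gamma_l$ is then found algebraically
as an analytic function of $E$ and its $\tau$-derivatives.

Put $\mathcal F=L_{11}+L_{12}\Gamma$ and
$\Xi=\Gamma_\chi-A_{21}+2A_{11}\Gamma+A_{12}\Gamma^2$. The compatibility
condition gives
\[
\Xi_\tau=-2\mathcal F\,\Xi,\quad
\mathcal F_\chi-(A_{11}+A_{12}\Gamma)_\tau=L_{12}\Xi.
\]
The series $\mathcal F$ begins with $\pm i\lambda B/2$. Comparison of the
leading powers of $\lambda$ in the first relation shows that $\Xi=0$. By the
second one, the real and imaginary parts of all coefficients of $\mathcal F$
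are conserved densities.

To see that infinitely many of them are independent, we compute the form
$\mathcal F_2(k,e;-k,\tilde e)$ at $E^0$. The linear response of $\Gamma$ to
the wave $(k,e)$ is $iL_{21}'(e)/(\omega_\lambda-k)$. Hence
\[
\mathcal F_2=L_{11}''(e,\tilde e)
+\frac{iL_{12}'(\tilde e)L_{21}'(e)}{\omega_\lambda-k}
+\frac{iL_{12}'(e)L_{21}'(\tilde e)}{\omega_\lambda+k}.
\]
The triple product of $R\bm\Omega$, $R\bm\Omega_x$ and $R\bm\Omega_y$ is
$B\det(I-\lambda G)$. Therefore the part of $\mathcal F_2$ odd in $k$ equals
\[
\frac{kB\det(I-\lambda G)\det(\tilde e,e)}
{2\omega_\lambda(\omega_\lambda^2-k^2)}.
\]
The coefficients of its expansion at $\lambda=\infty$ are polynomials in $k$
of unbounded degree, whereas $F_2$ does not depend on $k$ for a trivial
density. This completes the proof.

If $\hat\alpha=0$, we may take $g_3=0$, and $\Omega^3$ is constant. The
remaining roots lie on the conic $g_1\kappa_2^2-g_2\kappa_1^2=g_1-g_2$. Its
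rational parametrization gives $L$ the form found in Refs.~\cite{U1,U2}. For
generic $\hat\alpha$, the matrix $G$ has rank three, which is impossible for
the Hamiltonian (\ref{Hlin}).

The algebraic structure behind (\ref{L}) and (\ref{A}) is known. Equations
(\ref{B2}) and (\ref{Omz}) imply $B_\chi=(vB)_\tau$. Where $B\ne0$, one can
thus introduce a new time by $dT=B(d\tau+v\,d\chi)$; a change of this type was
used in Ref.~\cite{SU}. In the variables $T$ and $\chi$, the vectors $\bm S$
and $\bm M=\bm\Omega/B$ obey
\[
\bm S_T=\bm M\times\bm S,\quad\bm M_\chi=G(\bm M\times\bm S).
\]
This is the $so(3)$ case of the chiral-type system of Golubchik and Sokolov,
and the dependence of $R$ on $\lambda$ comes from their construction
\cite{GS}. Our contribution is the reduction of the RMB equations with the
general Hamiltonian (\ref{Hint}) to this system by means of (\ref{key}),
together with the proof that (\ref{Hint}) is necessary.

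In physical terms, quadratic Stark shifts and two-photon coupling of any
strength are compatible with integrability for arbitrary dipole moments,
provided that they are isotropic in the transverse plane. In a nondegenerate
medium, any transverse anisotropy of the polarizability and any
hyperpolarizability destroy all nontrivial conserved densities of the field.
The same holds for birefringence and instantaneous Kerr nonlinearity of the
host, as far as they are described by the term $h$. Other descriptions of an
anisotropic host (cf. the integrable model reported in Ref.~\cite{Z2}) and
densities depending on $\bm S$ have not been considered here.

Neither assumption on the Hamiltonian can be dropped from the necessity
statement. If $\hat H$ does not depend on $E_y$, then $B\equiv0$ and every
function of $E_y$ is conserved. For the nonpolynomial coupling
$\bm\Omega=(\cos E_x,\sin E_x,E_y)$ with $h=0$, we have $B=1$, and
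Eq.~(\ref{St}) gives $\Pi=(S^3_\tau,S^3)$. In that case every function of
$\partial_\tau E_y-E_x$ is conserved.

\end{document}
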